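\documentclass[12pt]{article}
\usepackage{amsmath, amssymb}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\hc}{\mathcal{H}}
\newcommand{\vc}{\mathcal{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\p}{\partial}
\newcommand{\dd}{\mathsf{T}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\newtheorem{teo}{Theorem}

\title{The electromagnetic heat kernel coefficients from the two sides of
the cavity wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a direct proof of the formulas of Bernasconi, Graf and Hasler for the
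heat kernel coefficients $a_0,\dots,a_5$ of a perfectly conducting cavity.
Those of odd index come from two terms of a multiple scattering series, those
of even index from the ball and the cylinder. No previously computed boundary
coefficient, scalar or mixed, is used.
\end{abstract}

\section{Introduction}\label{intro}

A conducting wall has two sides, and its second fundamental form changes sign
from one to the other. When the heat traces of a cavity and of its complement
are added, the boundary terms of $a_2,a_4$ therefore cancel, while those of
$a_1,a_3,a_5$ double. The sum of the two traces is a simpler object than
either one: it is a series of integrals over the wall alone, of which only two
matter to this order. This gives $a_1,a_3,a_5$. The coefficients that cancel
contain just three unknown numbers, and these follow from one Riccati
equation. The argument is given in Sect.~\ref{proofs} and compared with
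results on the Casimir effect in Sect.~\ref{casi}. The elementary integrals
it leads to are evaluated in the Appendix.\\

Let $X$ be a compact, flat, oriented 3-manifold with smooth boundary, for
instance a cavity $\Omega\subset\R^3$, and let
\[
\hc(X)=\{\E\in L^2(X,\R^3)\mid \dive\E=0\}\;.
\]
The electromagnetic modes are the solutions $\E\in\hc(X)$ of
$\rot\rot\E=\lambda\E$ with $\E_\parallel=0$ on $\p X$. Counting eigenvalues
with multiplicity, we put
\[
N_X(t)=\sum_{\lambda>0}\e^{-t\lambda}\;,\qquad
N_\Omega(t)\cong\sum_{k=0}^\infty a_k\,t^{\frac{k-3}{2}}\;,\quad
(t\downarrow0)\;.
\]
In the notation of \cite{BGH}, $N_\Omega(t)=\frac12\Tr'\e^{-tM^2}$, where $M$
is the Maxwell operator.

We write $\n$ for the inward normal of $\p\Omega$ and
$L_{ab}=(\nabla_{\mathbf{e}_a}\mathbf{e}_b,\n)$ for the second fundamental
form, so that $L=1$ for the unit ball. The surface integral of $f$ is
$f[\p\Omega]$, and $\nabla^2$ is the surface Laplacian.

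\begin{teo}[Bernasconi, Graf, Hasler \cite{BGH}]\label{teo}
Suppose that $\Omega\subset\R^3$ is a compact, connected domain whose boundary
is smooth and has $n$ components, of genera $g_1,\dots,g_n$. Then
\begin{align*}
a_0&=2(4\pi)^{-\frac32}|\Omega|\;,\\
a_1&=0\;,\\
a_2&=-\frac43(4\pi)^{-\frac32}(\tr L)[\p\Omega]\;,\\
a_3&=\frac1{64}(4\pi)^{-1}\bigl(3(\tr L)^2-4\det L\bigr)[\p\Omega]
     -\frac12\sum_{i=1}^n(1+g_i)+1\;,\\
a_4&=\frac{16}{315}(4\pi)^{-\frac32}
     \bigl(2(\tr L)^3-9\tr L\cdot\det L\bigr)[\p\Omega]\;,\\
a_5&=\frac1{122880}(4\pi)^{-1}\bigl(2295(\tr L)^4-12440(\tr L)^2\det L\\
   &\hspace{3.6cm}+13424(\det L)^2+1200\tr L\cdot\nabla^2\tr L\bigr)[\p\Omega]\;.
\end{align*}
\end{teo}

The proof in \cite{BGH}, the only one of the full statement known to us,
specializes the general formulas of \cite{BGKV} for mixed boundary conditions,
and most of its difficulty lies in those formulas. The one for $a_5$ has more
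than a hundred terms. It builds on the Dirichlet and Robin cases \cite{K} and
requires 42 further constants, which are found from the index theorem,
conformal variations and balls of all dimensions. The proof below replaces
both that derivation and its specialization. From the general theory it takes
only the leading Weyl term and the fact that the other coefficients are local.

Several ideas are borrowed. The removal of the longitudinal modes is that of
\cite{BGH}. Multiple scattering expansions for the density of modes go back to
\cite{BB}, where $a_1,a_2$ were obtained. The scattering kernel used here, the
absence of odd orders when both sides are counted, and the derivation of the
local part of $a_3$ from double scattering are due to Balian and Duplantier
\cite{BD,BD2}; see \cite{SW} for a related rigorous trace formula. Such
expansions were proposed for higher heat kernel coefficients in \cite{BVFS},
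and applied there to scalar fields and spherical boundaries. Fixing constants
by examples is a familiar device \cite{KCD,G}, and our Riccati expansion is a
form of Debye's expansion of Bessel functions. What we add is a short proof of
the Balian--Duplantier series as an exact identity for heat traces, the
evaluation of $a_5$ from it for an arbitrary wall, and the observation that
two examples supply everything the series misses.

\section{Proofs}\label{proofs}

Let $\Delta_0$ be the scalar Dirichlet Laplacian on $X$, and let
$\Delta_1,\Delta_2$ be the Laplacians on vector fields with boundary
conditions
\[
\E_\parallel=0\;,\ \dive\E=0\;,\qquad\text{resp.}\qquad
\B_\perp=0\;,\ (\rot\B)_\parallel=0\;.
\]
We use four standard facts.
\begin{itemize}
\item[(a)] These problems are self-adjoint, non-positive and elliptic. The
operator domains lie in $H^2$, and for $\mu>0$ the equation $(\mu-\Delta)u=f$
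with smooth $f$ and smooth boundary data has a unique solution, smooth up to
$\p X$. The kernels of $\Delta_1,\Delta_2$ consist of fields without curl and
divergence, and their dimensions are the Betti numbers $b_2(X)$, resp.\
$b_1(X)$ (\cite{T}, Ch.~5; \cite{G}, Sect.~2.7).

\item[(b)] For $p=0,1$, $\Tr\e^{t\Delta_p}$ has an asymptotic expansion in the
powers $t^{(k-3)/2}$. The coefficient for $k=0$ is $(4\pi)^{-3/2}|X|$ per field
component. For $k\ge1$ it is the integral over $\p X$ of a universal linear
combination of complete contractions of products of tensors $\nabla^jL$, of
total weight $k-1$, where $\nabla^jL$ has weight $j+1$. This is the locality
theorem for mixed boundary conditions \cite{BG,G} on a flat manifold; the
conditions for $\Delta_1$ read $\E_\parallel=0$, $(\p_n-\tr L)\E_\perp=0$.

\item[(c)] Let $j$ be a smooth tangential field on a closed surface and $g$
the Green function of $\mu-\Delta$. The mean of the two boundary values of
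$\n_x\times\rot\int g(x-y)j(y)\ud y$ is
$\int\n_x\times(\nabla g(x-y)\times j(y))\ud y$ (\cite{CK}, Ch.~2). This holds
on a flat torus as well, where $g$ changes locally by a smooth function.

\item[(d)] The eigenfrequencies $\sqrt\lambda$ of the unit ball are the
positive zeros of $x^{1/2}J_{l+1/2}(x)$ and of its derivative, $(l\ge1)$, each
with multiplicity $2l+1$ (\cite{CD}, Sect.~8).
\end{itemize}

\noindent
{\bf Parity.} The gradients of the Dirichlet eigenfunctions are eigenfields of
$\Delta_1$ and span $\hc(X)^\perp$. Hence
\begin{equation}\label{Z}
Z_X(t):=\Tr\e^{t\Delta_1}-\Tr\e^{t\Delta_0}=N_X(t)+b_2(X)\;.
\end{equation}
Likewise the gradients of the non-constant Neumann eigenfunctions are
eigenfields of $\Delta_2$. Their orthogonal complement is
$\hc_0(X)=\{\B\in\hc(X)\mid\B_\perp=0\}$. For $\lambda>0$, $\rot$ maps the
eigenspaces of $-\Delta_1$ in $\hc(X)$ and of $-\Delta_2$ in $\hc_0(X)$ into
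each other, with $\rot\rot=\lambda$. Thus
\begin{equation}\label{magn}
\Tr_{\hc_0(X)}\e^{t\Delta_2}=N_X(t)+b_1(X)\;.
\end{equation}

By (\ref{Z}) and (b), $a_0$ has the stated value. A complete contraction
involves an even number of derivatives, so in weight $k-1$ it is multiplied by
$(-1)^{k-1}$ under $L\to-L$. In weight 3 the terms with derivatives are
divergences. Therefore
\begin{equation}\label{abc}
\begin{split}
a_2&=\alpha\,(4\pi)^{-\frac32}(\tr L)[\p\Omega]\;,\\
a_4&=(4\pi)^{-\frac32}\bigl(\beta(\tr L)^3+\gamma\tr L\cdot\det L\bigr)[\p\Omega]
\end{split}
\end{equation}
with constants $\alpha,\beta,\gamma$ that are the same for all $X$.

Now place $\Omega$ in the interior of a cube and identify opposite faces to
get a torus $\T$. Let $\Omega'=\overline{\T\setminus\Omega}$ and
$\Sigma=\p\Omega=\p\Omega'$. Then $\Omega'$ has $n$ components, each bounded by
one component of $\Sigma$, and $b_2(\Omega)=n-1$. The second fundamental form
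of $\Omega'$ is $-L$, whence
\begin{equation}\label{parity}
Z_\Omega(t)+Z_{\Omega'}(t)=2\bigl(|\T|(4\pi t)^{-\frac32}+a_1t^{-1}
+(a_3+n-1)+a_5t\bigr)+O(t^2)\;.
\end{equation}

\noindent
{\bf The trace formula.} Let $G_t=\e^{t\Delta}$ act on $L^2(\T,\R^3)$. We
denote the scalar heat kernel of $\T$ by $G_t(x)$ and its trace by
$\Theta(t)=|\T|(4\pi t)^{-3/2}+O(t^\infty)$. For a tangential field $j$ on
$\Sigma$, and for a field $v$ with boundary values $v_\Omega,v_{\Omega'}$ on
the two sides of $\Sigma$, define
\[
P_tj=\rot G_t(j\delta_\Sigma)\;,\qquad
\Gamma v=-\n\times(v_\Omega+v_{\Omega'})\;,\qquad K_t=\Gamma P_t\;.
\]
Let $*$ denote convolution in time and set
$W_m(t)=\frac tm\Tr K^{*m}(t)$. We claim that
\begin{equation}\label{trace}
Z_\Omega(t)+Z_{\Omega'}(t)=2\Theta(t)+\sum_{i=1}^n(1-g_i)
+W_2(t)+W_4(t)+W_6(t)+\dots
\end{equation}
for $0<t\le1$.

We begin with some bounds. The kernel of $K_t$ is
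$j\mapsto-2\n_x\times(\nabla G_t(x-y)\times j)$. It vanishes for $x=y$, so
$W_1=0$. Up to an error $O(\e^{-1/Ct})$ we may use the heat kernel of $\R^3$
in it, which gives
\begin{equation}\label{kernel}
K_t(x,y)j=t^{-1}G_t(\rr)\bigl((\n_x\cdot\rr)j-(\n_x\cdot j)\rr\bigr)\;,
\qquad\rr=y-x\;.
\end{equation}
Since $\n_x\cdot\rr=O(|\rr|^2)$ and $\n_x\cdot j=(\n_x-\n_y)\cdot j$, we have
\begin{equation}\label{gauss}
|K_t(x,y)|\le Ct^{-\frac32}\e^{-|\rr|^2/Ct}\;,\qquad(t\le1)\;.
\end{equation}
The integral of this bound over $x$ or $y$ is $O(t^{-1/2})$. In
$\Tr(K_{t_1}\cdots K_{t_m})$ with $\sum t_i=t$, one time is at least $t/m$.
Bounding that factor by its supremum and integrating the others, we find that
the trace is at most $C^mt^{-1}\prod t_i^{-1/2}$. Hence
\begin{equation}\label{Wm}
|W_m(t)|\le C^m\,t^{\frac m2-1}/\sqrt{m!}\;.
\end{equation}

Next consider
\[
U(t)=G_t+\sum_{m=1}^\infty\bigl(P*K^{*(m-1)}*\Gamma G\bigr)(t)\;.
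\]
By Schur's test the $L^2$ operator norms of $P_t$, $K_t$, $\Gamma G_t$ are
$O(t^{-3/4})$, $O(t^{-1/2})$, $O(t^{-1/4})$ for $t\le1$, and they are bounded
for $t\ge1$. The series can therefore be Laplace transformed termwise for
large $\mu$. Splitting off a factor $G_{t/2}$ shows that the three operators
have trace norm $O(t^{-3})$ for $t\le1$. Using this for the factor with the
longest time, we see that the $m$-th term has trace norm at most
$C^mt^{-3}/\sqrt{m!}$. Its trace is $W_m(t)$. Indeed, cyclicity and
$\Gamma G_sP_{s'}=K_{s+s'}$ turn it into the integral of
$t_m\Tr(K_{t_1}\cdots K_{t_m})$ over $\sum t_i=t$, and by cyclic symmetry $t_m$
may be replaced by $t/m$.

Let $\vc$ be the space of divergence-free fields in $L^2(\T,\R^3)$. It contains
the range of $P_t$, and it has two polarizations per non-zero wave vector and
three constant fields. Thus $U(t)$ preserves $\vc$ and
\begin{equation}\label{first}
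\Tr_\vc U(t)=2\Theta(t)+1+\sum_{m=1}^\infty W_m(t)\;.
\end{equation}

We compute this trace a second time by showing that $U(t)$ is triangular, with
the electric problem in $\Omega$ and the magnetic problem in $\Omega'$ on the
diagonal. Let $\rho:\vc\to\hc(\Omega)$ be the restriction map, so that
$\Ker\rho=\hc_0(\Omega')$. The assertion is
\begin{equation}\label{tri}
\rho\,U(t)=\e^{t\Delta_1}\rho\quad\text{on }\vc\;,\qquad
U(t)=\e^{t\Delta_2}\quad\text{on }\Ker\rho\;.
\end{equation}
Take $f\in\vc$, smooth up to $\Sigma$ from either side. On $\Omega$ put
$u=(\mu-\Delta_1)^{-1}\rho f$. On $\Omega'$ let $u$ be the solution of
$(\mu-\Delta)u=f$ for which $u_\perp$ and $(\rot u)_\parallel$ are continuous
across $\Sigma$. The normal component of
$\nabla\dive u=\mu u-f+\rot\rot u$ is then continuous too. As $\dive u=0$ on
$\Omega$, the function $\dive u$ solves the homogeneous Neumann problem for
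$\mu-\Delta$ on $\Omega'$, and so vanishes. The only jump left is
\[
j=\n\times(u_\Omega-u_{\Omega'})=\Gamma u\;,
\]
where we used $\n\times u_\Omega=0$. As distributions on $\T$, therefore,
$\dive u=0$ and $(\mu-\Delta)u=f+\rot(j\delta_\Sigma)$. With a hat denoting the
Laplace transform, this says $u=\hat Gf+\hat Pj$. Applying $\Gamma$ and using
(c) we get $j=\Gamma\hat Gf+\hat Kj$. For large $\mu$ we have $\|\hat K\|<1$,
so that
\[
u=\hat Gf+\hat P(1-\hat K)^{-1}\Gamma\hat Gf=\hat Uf\;.
\]
If $\rho f=0$, then $u=0$ on $\Omega$ and $u=(\mu-\Delta_2)^{-1}f$ on
$\Omega'$. The fields $f$ considered are dense in $\vc$ and include an
eigenbasis of $\Ker\rho$. Both sides of (\ref{tri}) being continuous in $t>0$,
it follows from the uniqueness of the Laplace transform.

If $\E\in\hc(\Omega)$ is orthogonal to $\Ker\Delta_1$, it is the curl of the
$H^1$ field $-\rot\Delta_1^{-1}\E$. Extending that field to $\T$ shows
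$\E\in\Ran\rho$. Hence $\Ran\rho$ is closed, and it is spanned by all the
non-zero modes and some number $d$ of zero-modes. By (\ref{tri}), $\rho$
conjugates the operator induced by $U(t)$ on $\vc/\Ker\rho$ to
$\e^{t\Delta_1}$ on $\Ran\rho$. With (\ref{magn}) we obtain
\begin{equation}\label{second}
\Tr_\vc U(t)=N_\Omega(t)+d+N_{\Omega'}(t)+b_1(\Omega')\;.
\end{equation}
Up to here the roles of $\Omega$ and $\Omega'$ may be exchanged. This replaces
$W_m$ by $(-1)^mW_m$ in (\ref{first}) and changes (\ref{second}) by a constant.
The sum of the odd terms $W_m$ is thus constant. It is $O(t^{1/2})$ by
(\ref{Wm}) and $W_1=0$, and hence zero.

The zero-modes in $\Omega$ are the gradients of harmonic functions that are
constant on each component of $\Sigma$, since these already span $n-1$
dimensions. Extending the functions by constants to $\Omega'$ shows that the
zero-modes are orthogonal to $\Ran\rho$, i.e., $d=0$. Now (\ref{trace}) follows
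from (\ref{Z}, \ref{first}, \ref{second}), because the constant is an Euler
characteristic:
\[
1+b_2(\Omega)-b_1(\Omega')+b_2(\Omega')=\chi(\Omega')
=\tfrac12\chi(\Sigma)=\sum_{i=1}^n(1-g_i)\;.
\]

\noindent
{\bf The odd coefficients.} By (\ref{parity}, \ref{trace}, \ref{Wm}) we have
$a_1=0$, and we need only $W_2$ and $W_4$ up to $o(t)$. Near $x$ write $\Sigma$
as a graph $y=(z,h(z))$ over its tangent plane, with Taylor series
\[
h=h_2+h_3+h_4+\dots\;,\qquad h_2=\tfrac12L(z,z)\;,\quad
h_3=\tfrac16(\nabla L)(z,z,z)\;.
\]
Points outside this chart contribute exponentially little, by (\ref{gauss}).
We denote the principal curvatures by $H\pm\eta$, and the average over the unit
circle of the tangent plane by $\av{\cdot}$.

\smallskip
{\it Two scatterings.} Let $p=\n_x\cdot\rr$ and $q=-\n_y\cdot\rr$. The matrix
$p-\rr\otimes\n_x$ in (\ref{kernel}) maps all of $\R^3$ into $T_x\Sigma$, so
the trace may be taken in $\R^3$:
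\[
\tr\,(p-\rr\otimes\n_x)(q+\rr\otimes\n_y)=3pq-pq-pq+pq=2pq\;.
\]
With the two times written as $t\tau$ and $t(1-\tau)$, this gives, up to
$O(t^\infty)$,
\begin{gather*}
W_2(t)=(4\pi t)^{-3}\int_0^1(\tau-\tau^2)^{-\frac52}\,
I\bigl(4t(\tau-\tau^2)\bigr)\ud\tau\;,\\
I(c)=\int_\Sigma\int_\Sigma(pq+p^2-q^2)\,\e^{-|\rr|^2/c}\,\ud y\,\ud x\;.
\end{gather*}
We have added $p^2-q^2$, which integrates to zero by symmetry, because it
eliminates $h_4$. In fact, with $J=(1+|\nabla h|^2)^{1/2}$ we have
$\ud y=J\ud z$, $p=h$ and $qJ=z\cdot\nabla h-h=h_2+2h_3+3h_4+\dots$, so that
\[
(pq+p^2-q^2)\ud y=\bigl(h_2^2+h_2h_3-h_3^2+h_2^2|\nabla h_2|^2
+O(|z|^7)\bigr)\ud z\;.
\]
Moreover
$\e^{-|\rr|^2/c}=\e^{-|z|^2/c}\bigl(1-h_2^2/c+O(|z|^5/c+|z|^8/c^2)\bigr)$. The
Gaussian moments $\int|z|^{2k}\e^{-|z|^2/c}\ud z=\pi k!\,c^{k+1}$ yield
\[
I(c)=\pi\bigl(2c^3\av{h_2^2}+6c^4\av{h_2^2|\nabla h_2|^2-4h_2^4-h_3^2}\bigr)
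[\Sigma]+O(c^{\frac92})\;.
\]
The integrals of $(\tau-\tau^2)^{1/2}$ and $(\tau-\tau^2)^{3/2}$ are $\pi/8$ and
$3\pi/128$. Inserting the averages (\ref{A1}, \ref{A2}) we get
\begin{equation}\label{W2}
4\pi W_2(t)=\Bigl(\frac{2H^2+\eta^2}{8}
+\frac{5t}{256}\bigl(16H^2\eta^2+2\eta^4-|\nabla\tr L|^2\bigr)\Bigr)[\Sigma]
+O(t^{\frac32})\;.
\end{equation}

{\it Four scatterings.} Here the leading order suffices. In $\Tr K^{*4}(t)$ fix
the first point $x$, rescale the graph coordinates of the other three by
$\sqrt t$, and rescale the times by $t$. By (\ref{kernel}), the kernel
$t^{3/2}K_{t\tau}$ between the points with coordinates $\sqrt t\,z'$ and
$\sqrt t\,(z'+z)$ tends to the $2\times2$ matrix
\[
k_\tau(z)=\tau^{-1}(4\pi\tau)^{-\frac32}\e^{-|z|^2/4\tau}
\bigl(\tfrac12L(z,z)-(z\otimes z)L\bigr)\;,\qquad L=L(x)\;.
\]
The bound (\ref{gauss}) provides an integrable majorant. Hence
$\Tr K^{*4}(t)$ tends to $(\tr k^{*4}_1(0))[\Sigma]$, where the convolution
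is now in $(\tau,z)$. By scaling, $k^{*4}_\tau(0)$ does not depend on $\tau$,
so it equals its own Laplace transform at $\mu=1$. The Fourier--Laplace
transform of $k$ at $\mu=1$ is
\[
\hat k(\xi)=\tfrac12\tr(AL)-AL\;,
\]
where, with $u=(1+|\xi|^2)^{-1}$,
\[
A=\int_0^\infty(4\pi\tau)^{-\frac12}\e^{-\tau/u}(2-4\tau\,\xi\otimes\xi)\ud\tau
=\sqrt u\,(1-u\,\xi\otimes\xi)\;.
\]
Let $\theta$ be the angle between $\xi$ and the first principal direction. Then
$\det A=u^2$ and $\tr(AL)=\sqrt u\,\bigl((1+u)H-(1-u)\eta\cos2\theta\bigr)$.
Being traceless, $\hat k$ has a scalar square,
$\hat k^2=\frac14(\tr AL)^2-\det(AL)=\frac14uQ$, with
\begin{equation}\label{Q}
Q=(1-u)^2H^2+4u\eta^2-2(1-u^2)H\eta\cos2\theta+(1-u)^2\eta^2\cos^22\theta\;.
\end{equation}
Since $\ud\xi=\ud u\,\ud\theta/2u^2$, we find
\[
\tr k_1^{*4}(0)=(2\pi)^{-2}\int\tr\hat k^4\,\ud\xi
=\frac1{32\pi}\int_0^1\av{Q^2}\,\ud u\;,
\]
and hence, by (\ref{A3}),
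\begin{equation}\label{W4}
4\pi W_4(t)=\frac{t}{3840}\bigl(24H^4+232H^2\eta^2+689\eta^4\bigr)[\Sigma]
+o(t)\;.
\end{equation}

We insert (\ref{W2}, \ref{W4}) into (\ref{trace}) and compare with
(\ref{parity}):
\begin{align*}
a_3+n-1&=\frac1{16}(4\pi)^{-1}(2H^2+\eta^2)[\Sigma]
+\frac12\sum_{i=1}^n(1-g_i)\;,\\
a_5&=\frac1{7680}(4\pi)^{-1}
\bigl(24H^4+1432H^2\eta^2+839\eta^4-75|\nabla\tr L|^2\bigr)[\Sigma]\;.
\end{align*}
These are the stated values, by $4H^2=(\tr L)^2$, $4\eta^2=(\tr L)^2-4\det L$
and an integration by parts.\\

\noindent
{\bf The even coefficients.} We determine $\alpha,\beta,\gamma$ from the unit
ball and from the cylinder $X=(\text{unit disc})\times\R/\mathbb{Z}$. On the
cylinder, the axial component of $\Delta_1$ is a copy of $\Delta_0$ and drops
out of $Z_X$. The planar fields on the disc are spanned by the gradients of the
Dirichlet eigenfunctions and by those of the Neumann eigenfunctions turned by
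a right angle, and both kinds satisfy the boundary conditions of $\Delta_1$.
Thus $Z_X(t)=(4\pi t)^{-1/2}N(t)+O(t^\infty)$, where
$N(t)=\sum\e^{-t\lambda}$ runs over the non-zero Dirichlet and Neumann
eigenvalues of the disc. For the ball let $N=N_\Omega$.

In both cases the eigenvalues are $\lambda=-z^2$, where $\pm z\neq0$ are zeros
of $SS'$ for a modified Bessel function $S$, see (d):
\[
\begin{array}{l|ccccc}
 &S(z)&l&\text{multiplicity}&\Lambda&\varepsilon\\\hline
\text{disc}&I_{|l|}(z)&l\in\mathbb{Z}&1&l^2&0\\
\text{ball}&z^{1/2}I_{l+1/2}(z)&l\ge1&2l+1&l(l+1)&1
\end{array}
\]
For $z>0$ put
\[
\vartheta=z\frac{\ud}{\ud z}\;,\quad w=\sqrt{z^2+\Lambda}\;,\quad
s=\frac{z^2}{w^2}\;,\quad D=\frac1{2w}\vartheta\;,\quad
\sigma=\frac{s-\varepsilon}{2w}\;,
\]
and define a real function $\varphi$ by $\vartheta S=w\e^{-\varphi}S$. Bessel's
equation $\vartheta^2S=\varepsilon\vartheta S+w^2S$ gives
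\begin{equation}\label{ricc}
D\varphi+\sinh\varphi=\sigma\;,\qquad
\vartheta\log(S\,\vartheta S)=\varepsilon+2w\cosh\varphi\;.
\end{equation}
We claim that, uniformly in $l$ and $z\ge4$,
\begin{equation}\label{wkb}
\sinh\varphi=\sigma-D\sigma+D^2\sigma+O(w^{-4})\;.
\end{equation}
Since $\vartheta w=sw$ and $\vartheta s=2s(1-s)$, $D^k\sigma$ is $w^{-k-1}$
times a polynomial in $s$. The function $\tilde\varphi$ defined by
$\sinh\tilde\varphi=\sigma-D\sigma+D^2\sigma$ therefore solves the first
equation (\ref{ricc}) up to $O(w^{-4})$. Where $w\ge4$, the scaled error
$v=w^4(\varphi-\tilde\varphi)$ thus satisfies $Dv+cv=O(1)$ with a function
$c\ge1-2s/w\ge\frac12$. So $D|v|\le-1$ wherever $|v|$ exceeds an absolute
constant $C$. If $\Lambda\ge16$, then $|v|>C$ at one point would force
$|v|\to\infty$ as $\log z\to-\infty$, whereas $v$ is bounded near $z=0$ by the
power series of $S$. For the finitely many other $l$ we have
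$|v|\le\max(C,|v(4)|)$ on $z\ge4$. This proves (\ref{wkb}).

By Hadamard's theorem, $S\,\vartheta S$ is a constant times a power of $z$
times $\prod(1+z^2/\lambda)$. Hence (\ref{ricc}, \ref{wkb}) give, for the
eigenvalues belonging to a given $l$,
\begin{multline}\label{mode}
\sum_\lambda\frac{2z^2}{z^2+\lambda}=\text{const}+2w+w\sigma^2-2w\sigma D\sigma\\
+w\bigl((D\sigma)^2+2\sigma D^2\sigma-\tfrac14\sigma^4\bigr)+O(w^{-4})\;.
\end{multline}
To make the sum over $l$ converge we first apply the difference operator
\[
\dd f(z)=f(z)-2f(\sqrt2z)+f(\sqrt3z)\;.
\]
It annihilates $1$ and $z^2$, and multiplies any other power of $z$ by a
non-zero number. The left sides then add up to
\[
\Phi(z)=\int_0^\infty\dd\bigl(2z^2\e^{-z^2t}\bigr)N(t)\,\ud t\;.
\]
The kernel here is $O(t)$ at $t=0$. A term $t^\nu$, $(\nu>-2)$, in the expansion
of $N$ thus contributes a multiple of $z^{-2\nu}$ to that of $\Phi$ as
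$z\to\infty$, namely $2\,\nu!\,\dd z^{-2\nu}$ if $\nu\ne-1$. By (\ref{abc}) and
$a_1=0$ we have for the ball
\[
\Phi(z)=\dd\bigl(-\tfrac43z^3+2\alpha z+(4\beta+\gamma)z^{-1}\bigr)+O(z^{-2})\;,
\]
while for the disc the term of order $z^{-2}$ is $\beta\,\dd z^{-2}$. The right
sides of (\ref{mode}) are added up in (\ref{A4}, \ref{A5}), with the result
\[
2\alpha=-\frac83\;,\qquad\beta=\frac{32}{315}\;,\qquad
4\beta+\gamma=-\frac{16}{315}\;.
\]
Thus $\alpha=-\frac43$ and $(\beta,\gamma)=\frac{16}{315}(2,-9)$, which
completes the proof of Theorem~\ref{teo}.

\section{Application to the Casimir effect}\label{casi}

Without the wall, the non-zero modes of the torus have heat trace
$2\Theta(t)-2$. Since $b_1(\Omega')=3+\sum g_i$ by Alexander duality,
(\ref{first}, \ref{second}) show that inserting the wall changes it by exactly
\begin{equation}\label{shell}
W_2(t)+W_4(t)+\dots-\sum_{i=1}^ng_i
=2\tilde a_3-\sum_{i=1}^ng_i+2a_5t+O(t^2)\;,
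\end{equation}
where $\tilde a_3$ is the surface integral in the formula for $a_3$. As shown
in \cite{BGH}, Sect.~3, the divergences of the regularized zero-point energy
come from the powers $t^{-3/2}$, $t^{-1}$, $t^{-1/2}$ and $t^{1/2}$. None of
them occurs in (\ref{shell}). The finiteness of the Casimir energy in a
periodic box, cf.\ \cite{BD2,BGH}, thus follows from parity and the trace
formula alone, before any integral has been evaluated.

For a connected wall of genus $g$ the constant term $2\tilde a_3-g$ is the
number of additional modes found in \cite{BD2}. For a spherical shell of radius
1, (\ref{shell}) equals $\frac14+\frac{t}{160}+O(t^2)$. For a cylindrical shell
of radius 1 the local terms are $\frac3{64}+\frac{153\,t}{8192}$ per unit
length. Both agree with the values obtained in \cite{BNP} by separation of
variables. Neither was used above.

\appendix
\section{Appendix}

We evaluate here the averages and sums quoted in Sect.~\ref{proofs}.\\

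On the unit circle $h_2=\frac12(H+\eta\cos2\theta)$ and
$|\nabla h_2|^2-4h_2^2=(\p_\theta h_2)^2=\eta^2\sin^22\theta$. Hence
\begin{equation}\label{A1}
\av{h_2^2}=\frac{2H^2+\eta^2}{8}\;,\qquad
\av{h_2^2|\nabla h_2|^2-4h_2^4}=\frac{4H^2\eta^2+\eta^4}{32}\;.
\end{equation}
The average of a product of six components of $z$ is $1/48$ times the sum over
the 15 pairings of their indices. As $\nabla L$ is totally symmetric by the
Codazzi equation,
\[
36\av{h_3^2}=\tfrac1{48}\bigl(6|\nabla L|^2+9|\nabla\tr L|^2\bigr)\;.
\]
The Gauss and Codazzi equations also give Simons' identity
\[
L_{ab:cc}=(\tr L)_{:ab}+(\tr L)(L^2)_{ab}-(\tr L^2)L_{ab}\;,
\]
where a colon denotes covariant differentiation on $\Sigma$. Contracting with
$L_{ab}$ and integrating we get
$|\nabla L|^2[\Sigma]=\bigl(|\nabla\tr L|^2-4\eta^2(H^2-\eta^2)\bigr)[\Sigma]$,
and so
\begin{equation}\label{A2}
\av{h_3^2}[\Sigma]=\frac1{576}
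\bigl(5|\nabla\tr L|^2-8H^2\eta^2+8\eta^4\bigr)[\Sigma]\;.
\end{equation}
Squaring (\ref{Q}) and using $\av{\cos^22\theta}=\frac12$,
$\av{\cos^42\theta}=\frac38$ gives
\begin{multline*}
\av{Q^2}=(1-u)^4H^4+\bigl(8u(1-u)^2+2(1-u^2)^2+(1-u)^4\bigr)H^2\eta^2\\
+\bigl(16u^2+4u(1-u)^2+\tfrac38(1-u)^4\bigr)\eta^4\;,
\end{multline*}
whence
\begin{equation}\label{A3}
\int_0^1\av{Q^2}\,\ud u=\frac15H^4+\frac{29}{15}H^2\eta^2
+\frac{689}{120}\eta^4\;.
\end{equation}

We turn to (\ref{mode}). The four terms after the constant are homogeneous in
$(z,\sqrt\Lambda)$, of degrees $1,-1,-2,-3$. Writing the last one as
$F(s)/64w^3$, we have
\[
\begin{array}{c|cc}
 &\text{disc}&\text{ball}\\\hline
2w\,\sigma&s&s-1\\
4w^2D\sigma&s(2-3s)&3s(1-s)\\
4w^3D^2\sigma&s(2-10s+9s^2)&3s(1-s)(1-3s)\\
F(s)&s^2(48-208s+179s^2)&(1-s)^2(179s^2-46s-1)
\end{array}
\]
After application of $\dd$ each term is smooth in $\Lambda\ge0$, and its $k$-th
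derivative is $O(\Lambda^{-3/2-k})$ as $\Lambda\to\infty$. The remainders
$O(w^{-4})$ add up to $O(z^{-3})$ for the disc and to $O(z^{-2})$ for the ball.

For the disc, Poisson summation replaces the sum over $l$ by an integral, up to
$O(z^{-\infty})$. By homogeneity only the last term contributes to the order
$z^{-2}$. The substitution $x=l/w$, for which $s=1-x^2$ and
$\ud l/w^3=\ud x/z^2$, gives
\begin{equation}\label{A4}
\beta=\frac1{64}\int_{-1}^1F(1-x^2)\ud x
=\frac1{64}\Bigl(48\cdot\frac{16}{15}-208\cdot\frac{32}{35}
+179\cdot\frac{256}{315}\Bigr)=\frac{32}{315}\;.
\end{equation}

For the ball, let $f(\Lambda)$ be $\dd$ applied to any of the four terms. The
Euler--Maclaurin formula gives
\[
\sum_{l=1}^\infty(2l+1)f(l^2+l)=\int_0^\infty f\,\ud\Lambda
-\frac23f(0)-\frac1{15}f'(0)+O(z^{-3})\;.
\]
The first term, $2w$, yields $\dd(-\frac43z^3-\frac43z-\frac1{15}z^{-1})$. The
other three contain the factor $(1-s)^2=\Lambda^2/w^4$, so only their integrals
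count. With $\ud\Lambda=2w\,\ud w$, the second has the primitive
$\frac12(w+2z^2/w-z^4/3w^3)$ and yields $\dd(-\frac43z)$. In both cases $\dd$
removes the contribution of $\Lambda=\infty$. The integral of the third term is
independent of $z$ and is annihilated by $\dd$. With $x=z/w$, that of the
fourth is
\[
\frac1{32z}\int_0^1F(x^2)\ud x
=\frac1{32z}\Bigl(179\cdot\frac8{315}-46\cdot\frac8{105}-\frac8{15}\Bigr)
=\frac1{63z}\;.
\]
Altogether,
\begin{equation}\label{A5}
\Phi(z)=\dd\Bigl(-\frac43z^3-\frac83z-\frac{16}{315}z^{-1}\Bigr)+O(z^{-2})\;.
\end{equation}

\begin{thebibliography}{99}

\bibitem{BB} R.~Balian, C.~Bloch, Distribution of eigenfrequencies for the wave
equation in a finite domain. II. Electromagnetic field. Riemannian spaces,
Ann. Phys. {\bf 64} (1971), 271--307.

\bibitem{BD} R.~Balian, B.~Duplantier, Electromagnetic waves near perfect
conductors. I. Multiple scattering expansions. Distribution of modes,
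Ann. Phys. {\bf 104} (1977), 300--335.

\bibitem{BD2} R.~Balian, B.~Duplantier, Electromagnetic waves near perfect
conductors. II. Casimir effect, Ann. Phys. {\bf 112} (1978), 165--208.

\bibitem{BGH} F.~Bernasconi, G.M.~Graf, D.~Hasler, The heat kernel expansion
for the electromagnetic field in a cavity, Ann. Henri Poincar\'e {\bf 4}
(2003), 1001--1013; arXiv:math-ph/0302035.

\bibitem{BNP} M.~Bordag, V.V.~Nesterenko, I.G.~Pirozhenko, High temperature
asymptotics of thermodynamic functions of electromagnetic field subjected to
boundary conditions on a sphere and cylinder, Phys. Rev. D {\bf 65} (2002),
045011; arXiv:hep-th/0107024.

\bibitem{BVFS} M.~Bordag, D.~Vassilevich, H.~Falomir, E.M.~Santangelo, Multiple
reflection expansion and heat kernel coefficients, Phys. Rev. D {\bf 64}
(2001), 045017; arXiv:hep-th/0103037.

\bibitem{BG} T.P.~Branson, P.B.~Gilkey, The asymptotics of the Laplacian on a
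manifold with boundary, Comm. Partial Differential Equations {\bf 15} (1990),
245--272.

\bibitem{BGKV} T.P.~Branson, P.B.~Gilkey, K.~Kirsten, D.V.~Vassilevich, Heat
kernel asymptotics with mixed boundary conditions, Nucl. Phys. B {\bf 563}
(1999), 603--626; arXiv:hep-th/9906144.

\bibitem{CK} D.~Colton, R.~Kress, {\it Integral Equation Methods in Scattering
Theory}, Wiley, 1983.

\bibitem{CD} M.~Costabel, M.~Dauge, Maxwell eigenmodes in product domains,
arXiv:1809.01509.

\bibitem{G} P.B.~Gilkey, {\it Invariance Theory, the Heat Equation, and the
Atiyah--Singer Index Theorem}, 2nd ed., CRC Press, 1995.

\bibitem{KCD} G.~Kennedy, R.~Critchley, J.S.~Dowker, Finite temperature field
theory with boundaries: stress tensor and surface action renormalisation,
Ann. Phys. {\bf 125} (1980), 346--400.

\bibitem{K} K.~Kirsten, The $a_5$ heat kernel coefficient on a manifold with
boundary, Class. Quantum Grav. {\bf 15} (1998), L5--L12; arXiv:hep-th/9708081.

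\bibitem{SW} A.~Strohmaier, A.~Waters, The relative trace formula in
electromagnetic scattering and boundary layer operators, arXiv:2111.15331.

\bibitem{T} M.E.~Taylor, {\it Partial Differential Equations I. Basic Theory},
2nd ed., Springer, 2011.

\end{thebibliography}
\end{document}
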